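\documentclass{amsart}
\usepackage{amssymb}

\def\CC{\mathbb C}
\def\FF{\mathbb F}
\def\NN{\mathbb N}
\def\TT{\mathbb T}
\def\ZZ{\mathbb Z}
\def\Hh{{\mathcal H}}
\def\Kk{{\mathcal K}}
\def\Pp{{\mathcal P}}
\def\ww{{\mathbf w}}
\def\Ext{\operatorname{Ext}}
\def\Lmin{\Lambda^{\min}}
\def\Lbd{\Lambda^{\le\infty}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{rmks}[theorem]{Remarks}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Arbitrary higher-rank graphs]{Uniqueness theorems and ideals for the
$C^*$-algebras of arbitrary higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give Cuntz-Krieger relations for every higher-rank graph, with no
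finiteness or convexity hypothesis, and prove gauge-invariant and
Cuntz-Krieger uniqueness theorems and a simplicity criterion for the resulting
$C^*$-algebras. For finitely aligned graphs we classify all the ideals in terms
of finite paths, without assuming aperiodicity, and give generators for each
ideal. Examples show that the classification breaks down without finite
alignment, and that no polynomial relations can take the place of ours.
\end{abstract}

\maketitle

\section{Introduction}

The basic theory of the higher-rank graph algebras of Kumjian and Pask
\cite{KP} consists of two uniqueness theorems and a description of the ideals.
Raeburn, Sims and Yeend developed it for locally convex row-finite $k$-graphs
in \cite{RSY1}. They proved both uniqueness theorems, classified the
gauge-invariant ideals, and classified all the ideals when every quotient graph
satisfies an aperiodicity condition. The uniqueness theorems and the
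classification of gauge-invariant ideals were extended to finitely aligned
graphs in \cite{RSY2, S}, and the aperiodicity condition was put in its sharp
form in \cite{LS}. A uniqueness theorem which needs no aperiodicity was proved
in \cite{BNR} for row-finite graphs without sources. Beyond finite alignment
there are Spielberg's groupoid algebras \cite{Sp}, and Sehnem's covariance
algebra \cite{Se}, which is defined by a norm condition and satisfies a
gauge-invariant uniqueness theorem. We know of no Cuntz-Krieger uniqueness
theorem or simplicity criterion stated in terms of such a graph.

The ideals which are not gauge-invariant took longer to understand. For
row-finite graphs without sources, the primitive ideals were listed in
\cite{CKSS}, and their topology was found in \cite{BCS} under an extra
hypothesis and by Christensen and Neshveyev \cite{CN} in general. The main
theorem of \cite{CN} is about groupoids with abelian isotropy, and in principle
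it covers all finitely aligned graphs. In higher rank, however, its translations
to graphs in \cite{CN, CN2} assume row-finiteness and no sources. Moreover,
while \cite{CN} describes convergence of primitive ideals using finite paths,
its description of the open sets, that is, of the ideals, imposes conditions on
uncountably many infinite paths.

In this paper we remove all the standing hypotheses from the uniqueness
theorems. Every $k$-graph $\Lambda$ has a universal Cuntz-Krieger algebra
$C^*(\Lambda)$ with nonzero generators (Theorem~\ref{universal}), and it is the
usual algebra when $\Lambda$ is finitely aligned. The gauge-invariant uniqueness
theorem and the theorem of \cite{BNR} always hold, and the Cuntz-Krieger
uniqueness theorem holds exactly when $\Lambda$ is aperiodic
(Theorem~\ref{uniqueness}). We then remove row-finiteness, local convexity and
aperiodicity from the classification of ideals: for finitely aligned $\Lambda$
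we describe the whole ideal lattice using finite paths, and write down
generators for every ideal (Theorem~\ref{ideals}). Here finite alignment cannot
be removed. For one $2$-graph with three vertices, every separable unital
$C^*$-algebra is a corner in a gauge-invariant quotient of $C^*(\Lambda)$
(Theorem~\ref{wild}).

Without finite alignment, the products $s_\lambda s^*_\mu$ need not span and the
core need not be AF, so the arguments of \cite{RSY1, RSY2} are not available. We
replace them with two estimates. Our relations involve strongly convergent sums,
as in Fowler's form of Nica covariance \cite{F}, and these bound norms from
above. States concentrated at boundary paths bound norms from below
(Lemma~\ref{states}); the use of such states comes from \cite{BNR}. The lower
bound uses only a very weak orthogonality relation, and so it also shows that
$C^*(\Lambda)$ is the smallest reasonable algebra which one can attach to
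$\Lambda$ (Theorem~\ref{couniversal}).

\section{Higher-rank graphs}

Throughout, $\Lambda$ is a $k$-graph: a countable category with a functor
$d:\Lambda\to\NN^k$ such that, whenever $d(\lambda)=m+n$, there is exactly one
factorisation $\lambda=\mu\nu$ with $d(\mu)=m$. We write $\Lambda^n=d^{-1}(n)$,
identify the vertices with $\Lambda^0$, and use juxtaposition for sets of paths;
thus $v\Lambda^n$ consists of the paths of degree $n$ with range $v$. If
$\mu\in\lambda\Lambda$, then $\mu$ \emph{extends} $\lambda$, and $\lambda$ is a
\emph{prefix} of $\mu$. Two paths are \emph{disjoint} if they have no common
extension. Distinct paths of the same degree are disjoint. We put
\[
\Lmin(\lambda,\mu):=\{(\alpha,\beta):\lambda\alpha=\mu\beta\in
\Lambda^{d(\lambda)\vee d(\mu)}\},
\]
and call these paths $\lambda\alpha$ the \emph{minimal common extensions} of
$\lambda$ and $\mu$. The graph is \emph{finitely aligned} if every
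$\Lmin(\lambda,\mu)$ is finite. We assume this only in Section~\ref{sec:ideals}.

A \emph{generalised path} of degree $d(x)=m\in(\NN\cup\{\infty\})^k$ is a graph
morphism $x:\Omega_{k,m}\to\Lambda$, as in \cite[\S2]{RSY1}. Those of finite
degree are the elements of $\Lambda$. A generalised path is determined by its
\emph{prefixes} $x(0,n)$, for $n\le d(x)$ in $\NN^k$, and each sequence of finite
paths in which every term extends the previous one has a generalised path as its
limit. We write $\lambda x$ for concatenation, and $\sigma^nx$ for the shift, so
that $x=x(0,n)\sigma^nx$. The phrase ``for large $n$'' refers to the directed set
$\{n\in\NN^k:n\le d(x)\}$.

\begin{dfn}
A path $\lambda$ is \emph{$i$-terminal} if $s(\lambda)\Lambda^{e_i}=\emptyset$.
A generalised path $x$ is a \emph{boundary path} if it has an $i$-terminal prefix
for each $i$ with $d(x)_i<\infty$. We write $\Lbd$ for the set of boundary paths.
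\end{dfn}

These are the boundary paths of \cite{RSY2}. By the factorisation property, an
extension of an $i$-terminal path $\lambda$ is $i$-terminal, and its degree has
the same $i$th coordinate as $d(\lambda)$. Hence $x$ is a boundary path if and
only if $\lambda x$ is.

\begin{lemma}\label{decide}
Every vertex is the range of a boundary path. If $x\in\Lbd$ and $\alpha$ is not a
prefix of $x$, then $x(0,n)$ is disjoint from $\alpha$ for large $n$.
\end{lemma}

\begin{proof}
Start at the vertex, run cyclically through $i=1,\dots,k$, and append an edge of
degree $e_i$ whenever there is one. The limit is a boundary path. For the second
assertion, if $d(\alpha)\le d(x)$, then any $n\ge d(\alpha)$ will do. Otherwise
$d(\alpha)_i>d(x)_i$ for some $i$, and every $i$-terminal prefix of $x$ is
disjoint from $\alpha$.
\end{proof}

\begin{dfn}
A \emph{pair} is an element $(\mu,\nu)\in\Lambda\times\Lambda$ with
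$r(\mu)=r(\nu)$ and $s(\mu)=s(\nu)$. It is \emph{cycline} if $\mu\tau$ and
$\nu\tau$ have a common extension for every $\tau\in s(\mu)\Lambda$. The graph is
\emph{aperiodic} if every cycline pair has $\mu=\nu$. A boundary path $x$ is
\emph{generic} if, whenever $\sigma^mx=\sigma^nx$, the pair
$(x(0,m+q),x(0,n+q))$ is cycline for some $q\in\NN^k$.
\end{dfn}

The word ``cycline'' is from \cite{BNR}, and the aperiodicity condition is that
of \cite{LS}. If $(\mu,\nu)$ is cycline, then so is each $(\mu\tau,\nu\tau)$, and
Lemma~\ref{decide} gives $\mu x=\nu x$ for all $x\in s(\mu)\Lbd$. In particular,
condition (B) of \cite[Theorem~4.3]{RSY1} implies aperiodicity. If $\Lambda$ is
aperiodic and $x$ is generic, then $\sigma^mx=\sigma^nx$ forces $m=n$.

\begin{lemma}\label{generic}
Every vertex is the range of a generic boundary path.
\end{lemma}

\begin{proof}
List the elements $(m,n)$ of $\NN^k\times\NN^k$. We start at the vertex and extend
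the current path $\lambda$ in stages; $x$ will be the limit. At the $j$th stage,
which deals with $(m,n)$, first extend $\lambda$ along a boundary path until, for
each $i$, either $\lambda$ is $i$-terminal or $d(\lambda)_i\ge\max\{j,m_i,n_i\}$.
This ensures that $x\in\Lbd$. If now $m\vee n\not\le d(\lambda)$, then
$m\vee n\not\le d(x)$ and there is nothing more to do.

Otherwise write $\lambda=\lambda(0,m)\alpha=\lambda(0,n)\beta$. If $\alpha\tau$
and $\beta\tau$ are disjoint for some $\tau$, replace $\lambda$ by $\lambda\tau$.
Then $\sigma^mx$ and $\sigma^nx$ have disjoint prefixes, and are different. If
there is no such $\tau$, then $(\lambda(0,n)\beta,\lambda(0,n)\alpha)$ is cycline.
Should $\sigma^mx=\sigma^nx$, this pair is $(x(0,m+q),x(0,n+q))$ with
$q=d(\alpha)$.
\end{proof}

A \emph{word} $\ww$ is a nonempty formal product of letters $\lambda$ and
$\lambda^*$, for $\lambda\in\Lambda$; these are the zigzags of \cite{Sp}. Its
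degree $d(\ww)\in\ZZ^k$ is the sum of the degrees of its letters, where
$d(\lambda^*)=-d(\lambda)$. Words act by partial bijections on generalised paths:
$\lambda$ sends $x$ to $\lambda x$ when $r(x)=s(\lambda)$, and $\lambda^*$ is the
inverse of this map. A \emph{polynomial} is a finite linear combination of words.
Given operators $\{t_\lambda:\lambda\in\Lambda\}$, we write $t_\ww$ and $t(a)$ for
the values of a word $\ww$ and a polynomial $a$, and $C^*(t)$ for the
$C^*$-algebra which the $t_\lambda$ generate.

\section{The $C^*$-algebra of an arbitrary $k$-graph}

We separate the relations which any model should satisfy from those which pin
down the norm.

\begin{dfn}
An \emph{orthogonal $\Lambda$-family} consists of partial isometries
$\{t_\lambda:\lambda\in\Lambda\}$ in a $C^*$-algebra such that
\begin{itemize}
\item[(1)] the $t_v$, for $v\in\Lambda^0$, are mutually orthogonal projections;
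\item[(2)] $t_{\lambda\mu}=t_\lambda t_\mu$ when $s(\lambda)=r(\mu)$;
\item[(3)] $t^*_\lambda t_\lambda=t_{s(\lambda)}$, and $t^*_\lambda t_\mu=0$ when
$\lambda$ and $\mu$ are disjoint.
\end{itemize}
The family \emph{has a gauge action} if there is a strongly continuous action
$\beta$ of $\TT^k$ on $C^*(t)$ with $\beta_z(t_\lambda)=z^{d(\lambda)}t_\lambda$.
\end{dfn}

For an orthogonal family on a Hilbert space, $n\in\NN^k$ and
$J\subset\{1,\dots,k\}$, we define
\[
P_n:=\sum_{\lambda\in\Lambda^n}t_\lambda t^*_\lambda
\quad\text{and}\quad Q_J:=P_0\prod_{i\in J}(P_0-P_{e_i}).
\]
Here and below, infinite sums converge in the strong operator topology.

\begin{dfn}
A \emph{Cuntz-Krieger $\Lambda$-family} is an orthogonal $\Lambda$-family on a
Hilbert space such that
\begin{itemize}
\item[(4)] $t^*_\lambda t_\mu=\sum_{(\alpha,\beta)\in\Lmin(\lambda,\mu)}
t_\alpha t^*_\beta$ for all $\lambda,\mu\in\Lambda$;
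\item[(5)] $t_vQ_J=0$ unless there is a path $\lambda\in v\Lambda$ which, for every
$i\in J$, is $i$-terminal and has $d(\lambda)_i=0$.
\end{itemize}
\end{dfn}

Relation (4) gives $P_mP_n=P_{m\vee n}$, so the factors of $Q_J$ commute. A path as
in (5) exists precisely when some $x\in v\Lbd$ has $d(x)_i=0$ for all $i\in J$.
For locally convex row-finite graphs, the case $J=\{i\}$ of (5) is relation (3.2)
of \cite{RSY1}. For the graph (3.3) of \cite{RSY1}, which is not locally convex,
our relations say that $t_v=t_et^*_e+t_ft^*_f$.

Define $S_\lambda$ on $\ell^2(\Lbd)$ by $S_\lambda\delta_x=\delta_{\lambda x}$ if
$r(x)=s(\lambda)$, and $S_\lambda\delta_x=0$ otherwise. Let $U$ be the regular
representation of $\ZZ^k$, and put
\[
s_\lambda:=S_\lambda\otimes U_{d(\lambda)},\qquad C^*(\Lambda):=C^*(s).
\]
The unitaries $\delta_x\otimes\delta_p\mapsto z^p\delta_x\otimes\delta_p$ implement
a gauge action $\gamma$ on $C^*(\Lambda)$.

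\begin{theorem}\label{universal}
For every $k$-graph $\Lambda$, the families $S$ and $s$ are Cuntz-Krieger
$\Lambda$-families of nonzero partial isometries. For every Cuntz-Krieger
$\Lambda$-family $t$, there is a homomorphism $C^*(\Lambda)\to C^*(t)$ which sends
each $s_\lambda$ to $t_\lambda$.
\end{theorem}

The proof rests on a computation of norms in the core.

\begin{lemma}\label{core}
Let $a$ be a linear combination of words of degree $0$. Then $\|t(a)\|\le\|s(a)\|$
for every Cuntz-Krieger $\Lambda$-family $t$.
\end{lemma}

We first check that $S$ and $s$ satisfy the relations. Relations (1)--(3) are
immediate. If $\mu x=\lambda y$, then the prefix of this path of degree
$d(\lambda)\vee d(\mu)$ determines the unique $(\alpha,\beta)\in\Lmin(\lambda,\mu)$
with $S_\alpha S^*_\beta\delta_x\ne0$, and $S_\alpha S^*_\beta\delta_x=\delta_y$. If
$\lambda$ is not a prefix of $\mu x$, both sides of (4) kill $\delta_x$. Finally,
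$S_vQ_J$ projects onto the span of the $\delta_x$ with $r(x)=v$ and $d(x)_i=0$ for
all $i\in J$. So (5) holds, and $S_vQ_J\ne0$ whenever (5) allows it. All this
passes to $s$.

\begin{proof}[Proof of Lemma~\ref{core}]
Suppose that $t$ acts on $\Hh$. Choose $N\in\NN^k$ so that, for each word in $a$,
the sum of the $d(\alpha)$ over all its letters $\alpha$ and $\alpha^*$ is at most
$N$. For $n\le N$ put $J(n):=\{i:n_i<N_i\}$ and
\[
\Pi_n:=\prod_{i\in J(n)}\big(P_{n_ie_i}-P_{(n_i+1)e_i}\big)
\prod_{i\notin J(n)}P_{N_ie_i}=P_n\prod_{i\in J(n)}(P_0-P_{n+e_i}).
\]
The first formula shows that the $\Pi_n$ are orthogonal projections with sum
$P_0$. Since $P_{n+e_i}t_\lambda=t_\lambda P_{e_i}$ for $\lambda\in\Lambda^n$, the
second gives $\Pi_n=\sum_{\lambda\in\Lambda^n}t_\lambda Q_{J(n)}t^*_\lambda$. Thus
$\delta_\lambda\otimes\xi\mapsto t_\lambda\xi$ identifies
\[
\bigoplus_{n\le N}\ \bigoplus_{v\in\Lambda^0}
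\ell^2(\Lambda^nv)\otimes t_vQ_{J(n)}\Hh\quad\text{with}\quad P_0\Hh.
\]

Let $\ww$ be a word in $a$, let $\lambda\in\Lambda^nv$, and let
$\xi\in t_vQ_{J(n)}\Hh$. We claim that $t_\ww t_\lambda\xi=t_{\ww\lambda}\xi$ if
$\ww\lambda$ is defined, and that $t_\ww t_\lambda\xi=0$ otherwise. Apply the
letters one at a time. The only step which is not immediate from (1)--(3) is the
application of a letter $\alpha^*$ to $t_\mu\xi$ when $d(\alpha)_i>d(\mu)_i$ for
some $i$; we need the result to be $0$. By the choice of $N$, such an $i$ lies in
$J(n)$, so $P_{e_i}\xi=0$. Every term $t_\eta t^*_\zeta$ in the expansion (4) of
$t^*_\alpha t_\mu$ has $d(\zeta)_i>0$, and so kills $\xi$. This proves the claim.

It follows that $t(a)=\bigoplus a_{n,v}\otimes1$, where the operator $a_{n,v}$ on
$\ell^2(\Lambda^nv)$ is given by the action of words on paths, and does not depend
on $t$. Hence
\[
\|t(a)\|=\sup\{\|a_{n,v}\|:t_vQ_{J(n)}\ne0\}.
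\]
By (5) and the discussion above, the set on the right is largest when $t=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
We have checked the relations, and each $S_\lambda\ne0$ by Lemma~\ref{decide}.
Given $t$, the Cuntz-Krieger family
$u_\lambda:=s_\lambda\oplus(t_\lambda\otimes U_{d(\lambda)})$ has a gauge action.
The projection $C^*(u)\to C^*(\Lambda)$ is equivariant, and by Lemma~\ref{core} it
is isometric on the fixed-point algebra. Averaging over $\TT^k$ is faithful on
positive elements, so the projection is injective. Thus
$s_\lambda\mapsto t_\lambda\otimes U_{d(\lambda)}$ extends to a homomorphism into
$C^*(t)\otimes C^*(\ZZ^k)$. Now apply the trivial character of $\ZZ^k$.
\end{proof}

\section{The uniqueness theorems}

A homomorphism need not preserve strongly convergent sums, but it does carry $s$
to an orthogonal family. We therefore work with orthogonal families, and obtain
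theorems about all homomorphisms of $C^*(\Lambda)$.

\subsection{The co-universal property}
For finitely aligned graphs, and families which have a gauge action and satisfy
(4), the next theorem is known (see \cite{CLSV}). The principle that uniqueness
theorems hold for the smallest completion also underlies the essential groupoid
algebras of \cite{KM}.

\begin{theorem}\label{couniversal}
Let $\Lambda$ be a $k$-graph, and let $t$ be an orthogonal $\Lambda$-family with
every $t_v$ nonzero. If $t$ has a gauge action, or if $\Lambda$ is aperiodic, then
there is a homomorphism $C^*(t)\to C^*(\Lambda)$ which sends each $t_\lambda$ to
$s_\lambda$.
\end{theorem}

We say that a state $\phi$ of $C^*(t)$ is \emph{concentrated at} $x\in\Lbd$ if
$\phi(t_\lambda t^*_\lambda)=1$ for every prefix $\lambda$ of $x$.

\begin{lemma}\label{states}
Let $t$ be an orthogonal $\Lambda$-family with every $t_v$ nonzero, and let
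$x\in\Lbd$. There is a state concentrated at $x$. If $\phi$ is any such state and
$\ww$ is a word, then $\phi(t_\ww)=0$ unless $\ww x=x$. If $\ww x=x$, then for
large $n$ we have
\[
\sigma^{n+d(\ww)}x=\sigma^nx\quad\text{and}\quad
\phi(t_\ww)=\phi\big(t_{x(0,n+d(\ww))}t^*_{x(0,n)}\big).
\]
\end{lemma}

\begin{proof}
Write $\lambda_n=x(0,n)$ and $p_n=t_{\lambda_n}t^*_{\lambda_n}$. The $p_n$ are
nonzero and decrease, so the state exists by weak$^*$ compactness of the state
space of $p_0C^*(t)p_0$.

We claim that the following holds for large $n$. If $\ww x$ is undefined, then
$t_\ww t_{\lambda_n}=0$. If it is defined and $\mu_n:=(\ww x)(0,n+d(\ww))$, then
$\ww x=\mu_n\sigma^nx$ and $t_\ww t_{\lambda_n}=t_{\mu_n}$. By induction it is
enough to consider one letter. For a letter $\alpha$, use (1) and (2). For a
letter $\alpha^*$, Lemma~\ref{decide} says that, for large $n$, the path
$\lambda_n$ extends $\alpha$ if $\alpha$ is a prefix of $x$, and is disjoint from
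$\alpha$ if not. So the claim follows from (3).

Since $\phi(p_n)=1$, we have $\phi(t_\ww)=\phi(p_nt_\ww p_n)$. This is $0$ if
$\ww x$ is undefined, and is $\phi(p_nt_{\mu_n}t^*_{\lambda_n})$ otherwise. If
$\ww x\ne x$, then $\mu_n$ and $\lambda_n$ are disjoint for large $n$ by
Lemma~\ref{decide}, so $p_nt_{\mu_n}=0$. If $\ww x=x$, we get the stated formulas.
\end{proof}

For $x\in\Lbd$, let $\psi_x$ be the vector state of $C^*(\Lambda)$ at
$\delta_x\otimes\delta_0$. Thus $\psi_x(s_\ww)=1$ if $\ww x=x$ and $d(\ww)=0$, and
$\psi_x(s_\ww)=0$ otherwise. Let $s^x$ be the restriction of $s$ to the cyclic
subspace of $\delta_x\otimes\delta_0$. This subspace is spanned by basis vectors,
so $s^x$ has a gauge action, and $s$ is a direct sum of copies of the $s^x$. We say
that $t$ \emph{realises} $x$ if some state $\phi$ of $C^*(t)$ has
$\phi(t_\ww)=\psi_x(s_\ww)$ for all $\ww$. The GNS representation of $\phi$ then
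sends $t_\lambda$ to $s^x_\lambda$.

\begin{proof}[Proof of Theorem~\ref{couniversal}]
Suppose that $t$ has a gauge action, and let $x\in\Lbd$. Take a state concentrated
at $x$ and average it over the action. This leaves the values on words of degree
$0$ unchanged and kills the others, so by Lemma~\ref{states} the result realises
$x$. Since $s$ is a direct sum of copies of the $s^x$, we have
$\|s(a)\|\le\|t(a)\|$ for all polynomials $a$, as required.

Next we observe that
\begin{equation}\label{enough}
\text{the homomorphism exists whenever $t$ realises every generic path.}
\end{equation}
Indeed, $C^*(t)$ then maps onto $C^*(t')$, where $t'$ is the direct sum of the
$s^x$ over generic $x$. The family $t'$ has a gauge action, and every $t'_v\ne0$ by
Lemma~\ref{generic}, so the first paragraph applies to $t'$.

Now suppose that $\Lambda$ is aperiodic and $x$ is generic. By Lemma~\ref{states},
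$\ww x=x$ implies $d(\ww)=0$, and hence every state concentrated at $x$ realises
$x$. So \eqref{enough} applies.
\end{proof}

\subsection{Faithfulness and simplicity}
Let $M$ be the $C^*$-subalgebra of $C^*(\Lambda)$ generated by the $s_\mu s^*_\nu$
for which $(\mu,\nu)$ is cycline.

\begin{theorem}\label{uniqueness}
Let $\Lambda$ be any $k$-graph, and let $\pi$ be a homomorphism of $C^*(\Lambda)$
into a $C^*$-algebra. Then $\pi$ is faithful under each of the following
hypotheses:
\begin{itemize}
\item[(a)] every $\pi(s_v)$ is nonzero, and $\{\pi(s_\lambda)\}$ has a gauge action;
\item[(b)] every $\pi(s_v)$ is nonzero, and $\Lambda$ is aperiodic;
\item[(c)] $\pi$ is faithful on $M$.
\end{itemize}
If $\Lambda$ is not aperiodic, then $C^*(\Lambda)$ has a representation which is
nonzero on every $s_v$ and is not faithful.
\end{theorem}

\begin{proof}
Put $t_\lambda=\pi(s_\lambda)$. In cases (a) and (b), Theorem~\ref{couniversal}
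provides a left inverse for $\pi$. In case (c), let $x$ be generic. Transfer
$\psi_x|_M$ to $\pi(M)$, and extend it to a state $\phi$ of $C^*(t)$. The pairs
$(\lambda,\lambda)$ are cycline, so $\phi$ is concentrated at $x$. If $\ww x=x$,
then $(x(0,n+d(\ww)),x(0,n))$ is cycline for large $n$, because $x$ is generic. So
Lemma~\ref{states}, applied to $\phi$ and to $\psi_x$, shows that $t$ realises $x$.
Now \eqref{enough} provides a left inverse.

Finally, suppose that $(\mu,\nu)$ is cycline and $\mu\ne\nu$. Then
$d(\mu)\ne d(\nu)$ and $S_\mu=S_\nu\ne0$. The representation
$s_\lambda\mapsto S_\lambda$ from Theorem~\ref{universal} therefore kills the
nonzero element $s_\mu-s_\nu$.
\end{proof}

\begin{rmk}\label{agree}
Suppose that $\Lambda$ is finitely aligned. The universal family of \cite{RSY2} is
an orthogonal family with nonzero vertex projections and a gauge action, so the
algebra it generates maps onto $C^*(\Lambda)$ by Theorem~\ref{couniversal}. This
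map is injective by the gauge-invariant uniqueness theorem of \cite{RSY2}. Thus our
$C^*(\Lambda)$ is the usual algebra. The same argument applies to the algebras of
\cite{RSY1}, so Theorem~\ref{uniqueness} contains Theorems~4.1 and~4.3 of that
paper.
\end{rmk}

We call $\Lambda$ \emph{cofinal} if for all $u,v\in\Lambda^0$ there are finitely
many words $\ww_j$ such that every $x\in u\Lbd$ has $\ww_jx\in v\Lbd$ for some $j$.

\begin{cor}
For any $k$-graph $\Lambda$, the algebra $C^*(\Lambda)$ is simple if and only if
$\Lambda$ is aperiodic and cofinal.
\end{cor}

\begin{proof}
If $\Lambda$ is aperiodic, then every nonzero ideal contains some $s_v$. If
$\Lambda$ is also cofinal, the ideal contains
$\sum_js^*_{\ww_j}s_vs_{\ww_j}\ge s_u$, and hence contains $s_u$, for each $u$.
Conversely, simplicity implies aperiodicity by Theorem~\ref{uniqueness}. It also
gives, for all $u$ and $v$, a finite sum $\sum_js(a_j)s_vs_{\ww_j}$ at distance less
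than $1$ from $s_u$. This sum cannot kill $\delta_x\otimes\delta_0$ for any
$x\in u\Lbd$, so the $\ww_j$ have the required property.
\end{proof}

\section{The ideal structure}\label{sec:ideals}

In this section $\Lambda$ is finitely aligned, and ideals are closed and
two-sided. A set $F\subset v\Lambda$ is \emph{exhaustive} if no path in $v\Lambda$
is disjoint from every element of $F$. For finite $F$ we define the finite set
\[
\Ext(\alpha;F):=\{\beta:(\beta,\zeta)\in\Lmin(\alpha,\eta)
\text{ for some }\eta\in F\text{ and some }\zeta\}.
\]
Then $\alpha\beta\in F\Lambda$ if and only if $\beta\in\Ext(\alpha;F)\Lambda$.

A \emph{cylinder} $C=(\lambda,F)$ consists of a path $\lambda$ and a finite set
$F\subset s(\lambda)\Lambda$. We put
\[
\Lambda(C):=\lambda\Lambda\setminus\lambda F\Lambda\quad\text{and}\quad
q_C:=s_\lambda\prod_{\alpha\in F}(s_{s(\lambda)}-s_\alpha s^*_\alpha)\,s^*_\lambda,
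\]
and write $C'\le C$ if $\Lambda(C')\subset\Lambda(C)$. We say that $C$
\emph{admits} a pair $(\mu,\nu)$ if there is a path $\tau$ such that $\mu\tau$ and
$\nu\tau$ both lie in $\Lambda(C)$. For $z,w\in\TT^k$, we say that $w$ is
\emph{$\epsilon$-close to $z$ on} $(\mu,\nu)$ if
$|w^{d(\mu)-d(\nu)}-z^{d(\mu)-d(\nu)}|<\epsilon$.

\begin{dfn}\label{Hdef}
Let $H$ be a set of elements $(C,z)$, where $C$ is a cylinder and $z\in\TT^k$, and
write $H_z=\{C:(C,z)\in H\}$. We call $H$ \emph{saturated hereditary} if, for all
$z$, all cylinders $(\lambda,F)$ and all $\alpha\in s(\lambda)\Lambda$,
\begin{itemize}
\item[(H1)] $(\lambda,F)\in H_z$ if $F$ is exhaustive;
\item[(H2)] $(\lambda,F)\in H_z$ if and only if $(s(\lambda),F)\in H_z$;
\item[(H3)] $(\lambda,F)\in H_z$ if and only if both $(\lambda,F\cup\{\alpha\})$ and
$(\lambda\alpha,\Ext(\alpha;F))$ are in $H_z$.
\end{itemize}
A \emph{witness} for $(C,z)\in H$ is a finite set $\Pp$ of pairs, together with
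$\epsilon>0$, such that $(C',w)\in H$ whenever $C'\le C$ and $w$ is
$\epsilon$-close to $z$ on every pair in $\Pp$ which $C'$ admits. We call $H$
\emph{stable} if each of its elements has a witness.
\end{dfn}

Only finite paths appear in this definition. We write $|a|^2=a^*a$, and $a_+$ for
the positive part of a self-adjoint element, and define
\begin{equation}\label{generator}
b(C,z,\Pp,\epsilon):=\Big(\epsilon^2q_C-\sum_{(\mu,\nu)\in\Pp}
\big|s_\mu s^*_\nu q_C-z^{d(\mu)-d(\nu)}q_C\big|^2\Big)_+.
\end{equation}

\begin{theorem}\label{ideals}
Let $\Lambda$ be a finitely aligned $k$-graph. For each stable saturated hereditary
set $H$, let $I_H$ be the ideal generated by the elements $b(C,z,\Pp,\epsilon)$ for
which $(C,z)\in H$ and $(\Pp,\epsilon)$ is a witness for $(C,z)$. Then
$H\mapsto I_H$ is an isomorphism from the lattice of stable saturated hereditary
sets onto the lattice of all ideals of $C^*(\Lambda)$.
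\end{theorem}

We need some known facts, which apply by Remark~\ref{agree}. Let $\partial\Lambda$
consist of the generalised paths $x$ such that, for each $n\le d(x)$, every finite
exhaustive subset of $r(\sigma^nx)\Lambda$ contains a prefix of $\sigma^nx$. This
set contains $\Lbd$ and is closed under shifts and concatenation. The sets
\[
Z(C):=\{x\in\partial\Lambda:x(0,n)\in\Lambda(C)\text{ for large }n\}
\]
form a base of compact open sets for a Hausdorff topology. The groupoid
$\{(\mu x,d(\mu)-d(\nu),\nu x):x\in\partial\Lambda\}$ is second countable, Hausdorff,
\'etale and amenable, and its $C^*$-algebra is $C^*(\Lambda)$, which is densely
spanned by the $s_\mu s^*_\nu$ \cite{FMY, Y}. Notice that $Z(\lambda,F)$ is empty
exactly when $F$ is exhaustive, and that
\begin{equation}\label{split}
Z(\lambda,F)=Z(\lambda,F\cup\{\alpha\})\sqcup Z(\lambda\alpha,\Ext(\alpha;F)).
\end{equation}

Let $[x]=\{\lambda\sigma^nx\}$ be the orbit of $x\in\partial\Lambda$. The isotropy
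group at $x$ is a subgroup of $\ZZ^k$. Inducing the restriction of $z\in\TT^k$ to
this subgroup gives the representation $\pi_{x,z}$ on $\ell^2([x])$ in which
$\pi_{x,z}(s_\lambda)\delta_y=z^{d(\lambda)}\delta_{\lambda y}$ when
$r(y)=s(\lambda)$. By \cite{IW}, every primitive ideal of the $C^*$-algebra of a
second countable amenable groupoid is induced from an isotropy group. So every
primitive ideal of $C^*(\Lambda)$ is some $\ker\pi_{x,z}$. Thus if we put
\[
O_I:=\{(x,z)\in\partial\Lambda\times\TT^k:\pi_{x,z}(I)\ne0\},
\]
then
\begin{equation}\label{EH}
I\subset I'\iff O_I\subset O_{I'}.
\end{equation}

A pair $(\mu,\nu)$ \emph{fixes} $x$ if $x=\mu y=\nu y$ for some $y$. We need three
lemmas. The first two let us pass between points and cylinders.

\begin{lemma}\label{admit}
If a pair fixes a point of $Z(C)$, then $C$ admits it. If $x\in Z(C)$ and $\Pp$ is a
finite set of pairs, then there is a cylinder $C'\le C$ with $x\in Z(C')$ such that
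every pair in $\Pp$ admitted by $C'$ fixes $x$.
\end{lemma}

\begin{proof}
If $\mu y=\nu y\in Z(C)$, take $\tau=y(0,n)$ for large $n$.

Suppose that $(\mu,\nu)\in\Pp$ does not fix $x$. Then either one of $\mu$, $\nu$ is
not a prefix of $x$, or there is a path $\rho$ such that exactly one of $\mu\rho$,
$\nu\rho$ is a prefix of $x$. Collect the paths $\mu,\nu$ or $\mu\rho,\nu\rho$, for
all such pairs, in a finite set $E$. Add to $E$ the paths $\lambda$ and $\lambda F$,
where $C=(\lambda,F)$. Let $\lambda'$ be a prefix of $x$ which extends all the
prefixes of $x$ in $E$, let $E'$ consist of the other elements of $E$, and put
$C'=(\lambda',\Ext(\lambda';E'))$. Then $x\in Z(C')$, and every path in $\Lambda(C')$
has the same prefixes in $E$ as $x$ has. Hence $C'\le C$. Since $\mu\tau$ extends
$\mu$, $\nu\tau$ extends $\nu$, and $\mu\tau$ extends $\mu\rho$ exactly when
$\nu\tau$ extends $\nu\rho$, the paths $\mu\tau$ and $\nu\tau$ cannot both lie in
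$\Lambda(C')$.
\end{proof}

\begin{lemma}\label{cover}
Let $H$ be saturated hereditary, and put
$O_H:=\bigcup_{(C,z)\in H}Z(C)\times\{z\}$. Then $(C,z)\in H$ if and only if
$Z(C)\times\{z\}\subset O_H$. If $(x,z)\in O_H$, then $[x]\times\{z\}\subset O_H$.
\end{lemma}

\begin{proof}
If $\alpha\in F\Lambda$, then $\Ext(\alpha;F)$ contains $s(\alpha)$ and is
exhaustive. So by (H1) and (H3), whether $(\lambda,F)\in H_z$ depends only on
$\lambda$ and $F\Lambda$.

Let $G\subset\Lambda$ be finite and closed under minimal common extensions; by
finite alignment, every finite set lies in such a $G$. For $\mu\in G$ put
$G_\mu=\{\beta\ne s(\mu):\mu\beta\in G\}$ and $A_\mu=(\mu,G_\mu)$. Then $Z(A_\mu)$
consists of the points whose longest prefix in $G$ is $\mu$, so these sets are
disjoint. If $C=(\lambda,F)$ and $\{\lambda\}\cup\lambda F\subset G$, then $Z(C)$ is
the union of the $Z(A_\mu)$ over $\mu\in G\cap\Lambda(C)$. We claim that
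\begin{equation}\label{atoms}
C\in H_z\iff A_\mu\in H_z\text{ for all }\mu\in G\cap\Lambda(C).
\end{equation}
List $G\cap\Lambda(C)$ as $\lambda\alpha_1,\dots,\lambda\alpha_l$, with each path
after its proper extensions, and put $F_i=F\cup\{\alpha_1,\dots,\alpha_i\}$. The
path $\alpha_i$ extends no element of $F_{i-1}$, so
$\Ext(\alpha_i;F_{i-1})\subset G_{\lambda\alpha_i}$. If
$\beta\in G_{\lambda\alpha_i}$, then $\alpha_i\beta\in F_{i-1}\Lambda$. Hence
$\Ext(\alpha_i;F_{i-1})\Lambda=G_{\lambda\alpha_i}\Lambda$. By (H3),
$(\lambda,F_{i-1})\in H_z$ if and only if $(\lambda,F_i)$ and $A_{\lambda\alpha_i}$
are in $H_z$. Since $s(\lambda)\in F_l$, (H1) now gives \eqref{atoms}.

Suppose that $Z(C)\times\{z\}\subset O_H$. By compactness, $Z(C)$ is covered by
finitely many $Z(C_j)$ with $C_j\in H_z$. Choose one $G$ which serves for $C$ and
for all the $C_j$, and let $\mu\in G\cap\Lambda(C)$. If $Z(A_\mu)$ is empty, then
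$A_\mu\in H_z$ by (H1). Otherwise $\mu\in\Lambda(C_j)$ for some $j$, and
$A_\mu\in H_z$ by \eqref{atoms}. So $C\in H_z$ by \eqref{atoms}. The converse is
trivial.

For the last assertion, (H3) lets us choose a cylinder $(\lambda,F)\in H_z$ around
$x$ in which $\lambda$ is as long a prefix of $x$ as we like. Then (H2) lets us add
and remove prefixes.
\end{proof}

The neighbourhoods in the third lemma are those of \cite{vWW, CN}, and the lemma is
the continuity of induction in \cite[\S2]{CN}. We adapt the proof given there.

\begin{lemma}\label{open}
Let $I$ be an ideal and $(x,z)\in O_I$. Then there are a neighbourhood $V$ of $x$, a
finite set $\Pp$ of pairs and $\epsilon>0$ such that $(y,w)\in O_I$ whenever $y\in V$
and $w$ is $\epsilon$-close to $z$ on every pair in $\Pp$ which fixes $y$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $(y_j,w_j)\notin O_I$ such that $y_j\to x$, and $w_j$ is
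$1/j$-close to $z$ on each of the first $j$ pairs (in some fixed list) which fixes
$y_j$. After passing to a subsequence, each pair either fixes $y_j$ for all large $j$
or fixes only finitely many $y_j$. Call the pairs of the first kind
\emph{persistent}. They fix $x$, by Lemma~\ref{admit}.

The pairs which fix $x$ are the $(x(0,m),x(0,n))$ with $\sigma^mx=\sigma^nx$. Each
prefix of $x$ is eventually a prefix of $y_j$, so replacing $(m,n)$ by $(m+q,n+q)$
does not affect persistence. Hence persistence of such a pair depends only on $m-n$.
Given two persistent pairs, we may arrange that they come from $(m,n)$ and $(m',n)$,
and then $(x(0,m),x(0,m'))$ is persistent. So the differences $m-n$ of persistent
pairs form a subgroup $L$ of $\ZZ^k$.

Let $\phi_{y,w}$ be the vector state of $\pi_{y,w}$ at $\delta_y$. Its value at
$s_\mu s^*_\nu$ is $w^{d(\mu)-d(\nu)}$ if $(\mu,\nu)$ fixes $y$, and $0$ otherwise.
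Checking on these elements shows that
\[
\phi_{y_j,w_j}\to\int_{L^\perp}\phi_{x,z\zeta}\,d\zeta
\]
in the weak$^*$ topology. The states on the left vanish on $I$. For positive $a\in I$
the function $\zeta\mapsto\phi_{x,z\zeta}(a)$ is continuous and nonnegative, and has
integral $0$. Thus $\phi_{x,z}(I)=0$. Since $\delta_x$ is cyclic, $\pi_{x,z}(I)=0$,
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ideals}]
For an ideal $I$, put $H_I:=\{(C,z):Z(C)\times\{z\}\subset O_I\}$. The representation
$\pi_{x,z}$ depends only on $[x]$ and $z$, so $H_I$ is saturated hereditary by
\eqref{split}. Lemma~\ref{open} with $w=z$ gives $O_{H_I}=O_I$. To see that $H_I$ is
stable, let $(C,z)\in H_I$. Cover $Z(C)$ by finitely many neighbourhoods $V_j$ from
Lemma~\ref{open}, with data $(\Pp_j,\epsilon_j)$, and put $\Pp=\bigcup\Pp_j$ and
$\epsilon=\min\epsilon_j$. Suppose that $C'\le C$ and that $w$ is $\epsilon$-close to
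$z$ on the pairs in $\Pp$ admitted by $C'$. Each $y\in Z(C')$ lies in some $V_j$, and
$C'$ admits every pair which fixes $y$. So $(y,w)\in O_I$. Thus $(C',w)\in H_I$, and
$(\Pp,\epsilon)$ is a witness.

Now let $H$ be stable, saturated and hereditary. We claim that $O_{I_H}=O_H$.

Suppose that $(y,w)\notin O_H$, and let $(\Pp,\epsilon)$ be a witness for
$(C,z)\in H$. Consider $y'\in[y]\cap Z(C)$, and choose $C'\le C$ around $y'$ as in
Lemma~\ref{admit}. By Lemma~\ref{cover}, $(y',w)\notin O_H$, so $(C',w)\notin H$.
Hence some $(\mu,\nu)\in\Pp$ fixes $y'$ and has $|w^p-z^p|\ge\epsilon$, where
$p=d(\mu)-d(\nu)$. For any pair $(\mu,\nu)$, the basis vectors which it fixes span a
reducing subspace for $\pi_{y,w}(s_\mu s^*_\nu)$, on which this operator is the
scalar $w^{d(\mu)-d(\nu)}$. So for $\xi$ in the range $\ell^2([y]\cap Z(C))$ of
$\pi_{y,w}(q_C)$,
\[
\sum_{(\mu,\nu)\in\Pp}\big\|\pi_{y,w}(s_\mu s^*_\nu)\xi-z^{d(\mu)-d(\nu)}\xi\big\|^2
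\ge\epsilon^2\sum_{y'}|\xi(y')|^2=\epsilon^2\|\xi\|^2.
\]
This says that $\pi_{y,w}$ kills $b(C,z,\Pp,\epsilon)$. Thus $(y,w)\notin O_{I_H}$.

Conversely, suppose that $x\in Z(C)$ and that $(C,z)\in H$ has a witness
$(\Pp,\epsilon)$. Choose $C'\le C$ around $x$ as in Lemma~\ref{admit}, and let $\Pp'$
consist of the pairs in $\Pp$ which $C'$ admits. Then $(C',z)\in H$. A pair admitted
by a cylinder below $C'$ is admitted by $C'$, so $(\Pp',\epsilon)$ is a witness for
$(C',z)$. Every pair in $\Pp'$ fixes $x$, and therefore
\[
\pi_{x,z}\big(b(C',z,\Pp',\epsilon)\big)\delta_x=\epsilon^2\delta_x.
\]
So $(x,z)\in O_{I_H}$, and the claim is proved.

The claim and Lemma~\ref{cover} give $H_{I_H}=H$. We also have
$O_{I_{H_I}}=O_{H_I}=O_I$, so $I_{H_I}=I$ by \eqref{EH}. Both maps preserve
inclusions by \eqref{EH}, and hence they are mutually inverse lattice isomorphisms.
\end{proof}

\begin{rmks}
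(1) Since $\pi_{x,z}\circ\gamma_\zeta=\pi_{x,z\zeta}$, the ideal $I_H$ is
gauge-invariant exactly when $H_z$ does not depend on $z$. In that case
$(\emptyset,1)$ is a witness for every element, and $I_H$ is generated by the
projections $q_C$ with $C\in H_z$, as in \cite{S}.

(2) If $\Lambda$ is locally convex and row-finite, then each $Z(C)$ is a finite union
of sets $Z(\lambda,\emptyset)$. So $H$ is determined by the subset
$\{(v,z):(v,\emptyset)\in H_z\}$ of $\Lambda^0\times\TT^k$. This subset takes the
place of the saturated hereditary set of vertices in \cite[Theorem~5.3]{RSY1} when
the aperiodicity hypothesis of that theorem is dropped.

(3) Every ideal is generated by the elements \eqref{generator} which it contains.
Hence the kernel of an arbitrary representation $\pi$ is determined by the numbers
\[
\inf\Big\{\sum_{(\mu,\nu)\in\Pp}\big\|\pi(s_\mu s^*_\nu)\xi-z^{d(\mu)-d(\nu)}\xi\big\|^2:
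\pi(q_C)\xi=\xi,\ \|\xi\|=1\Big\}.
\]
This is a uniqueness theorem in which nothing is assumed about $\pi$.
\end{rmks}

\section{Graphs which are not finitely aligned}

We finish by showing that Theorem~\ref{ideals} needs finite alignment, and that
Theorem~\ref{uniqueness} needs relations which are not algebraic.

\begin{theorem}\label{wild}
There are aperiodic $2$-graphs $\Lambda_1$ and $\Lambda_2$, each with three vertices,
which have the following properties.
\begin{itemize}
\item[(a)] There is a projection $p\in C^*(\Lambda_1)$ such that every separable
unital $C^*$-algebra is isomorphic to $p(C^*(\Lambda_1)/I)p$ for some gauge-invariant
ideal $I$.
\item[(b)] There is an orthogonal $\Lambda_2$-family $t$, with a gauge action and
nonzero vertex projections, such that $t(a)=0\iff s(a)=0$ for all polynomials $a$,
but the homomorphism $C^*(t)\to C^*(\Lambda_2)$ is not injective.
\end{itemize}
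\end{theorem}

\begin{proof}
Let $\FF$ be the free group on $g_1,g_2,\dots$, and let $g_0$ be its identity. Suppose
that $\FF$ acts on a countably infinite set $\Theta$, and let $\rho$ be the
permutation representation on $\ell^2(\Theta)$. Take vertices $u$, $v$ and $o$. For
$j\ge0$, take edges $\alpha_j$ and $\alpha'_j$ with range $u$ and source $v$. For
$\theta\in\Theta$, take edges $\beta_\theta$ and $\beta'_\theta$ with range $v$ and
source $o$. Unprimed edges have degree $e_1$, and primed edges have degree $e_2$. The
squares
\[
\alpha_j\beta'_{g_j\theta}=\alpha'_j\beta_\theta
\]
contain each two-coloured path of length $2$ exactly once, and so define a $2$-graph
$\Lambda$ \cite[\S6]{KP}. Its boundary paths are the finite paths with source $o$. So
$\Lambda$ is aperiodic, and by Theorem~\ref{uniqueness} we may identify $s$ with $S$.
The gauge action is then implemented by $\delta_x\mapsto z^{d(x)}\delta_x$. The
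projection $S_o$ has rank one and generates the ideal $\Kk$ of compact operators.

The boundary paths other than $o$ are
\[
\beta_\theta,\quad\beta'_\theta,\quad\alpha_j\beta_\theta,\quad
\alpha_j\beta'_\theta,\quad\alpha'_j\beta'_\theta.
\]
We index them by $\Sigma\times\Theta$, where
$\Sigma=\{\beta,\beta',\alpha_j\beta,\alpha_j\beta',\alpha'_j\beta':j\ge0\}$. If
$s(\lambda)\ne o$, then $S_\lambda=\rho(R_\lambda)$ for a $\Sigma\times\Sigma$ matrix
$R_\lambda$ over $\CC\FF$ which has at most one nonzero entry in each row and column,
that entry being some $g_j$. If $s(\lambda)=o$, then $S_\lambda$ has rank one, and we
put $R_\lambda=0$. Thus $S(a)-\rho(R(a))$ has finite rank for every polynomial $a$. The
word $\ww_j:=(\alpha'_0)^*\alpha_0\alpha^*_j\alpha'_j$ sends $\beta_\theta$ to
$\beta_{g_j\theta}$ and is undefined on other boundary paths. The matrix $R_{\ww_j}$
has $g_j$ in position $(\beta,\beta)$ and zeros elsewhere. So $p:=S_{\ww_0}$ is a
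projection, and
\[
pC^*(\Lambda)p=\rho(C^*(\FF))+\Kk(\ell^2(\Theta)).
\]
The gauge action is trivial on this corner, because all the $\beta_\theta$ have the
same degree.

(a) By \cite{LSh}, the representations of a finitely generated free group which factor
through finite quotients are dense in its unitary dual. So we can choose countably many
finite $\FF$-sets whose permutation representations are jointly faithful on $C^*(\FF)$.
Let $\Theta$ consist of infinitely many copies of each. Then $\rho$ is faithful and its
range meets the compact operators trivially, so $C^*(\FF)$ is a quotient of
$pC^*(\Lambda)p$. Hence every separable unital $C^*$-algebra has the form
$pC^*(\Lambda)p/I_0$. The ideal $I$ of $C^*(\Lambda)$ generated by $I_0$ is
gauge-invariant, and $pIp=I_0$.

(b) Let $\Theta=\FF$, with the action by left translation. Let $t'_\lambda$ be the
operator on $\ell^2(\Sigma)$ obtained by applying the trivial representation of $\FF$
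to the entries of $R_\lambda$, and put $t=S\oplus t'$. If $S(a)=0$, then each entry of
$\rho(R(a))$ is a convolution operator of finite rank on $\ell^2(\FF)$. So $R(a)=0$ and
$t(a)=0$. Thus $t$ and $s$ satisfy the same polynomial identities, and in particular
$t$ is an orthogonal family. The paths in each set $\{\sigma\}\times\Theta$ have a
common degree, and this grading of $\Sigma$ gives $t$ a gauge action. For
$a=\ww_1+\ww^*_1+\ww_2+\ww^*_2$ we have $\|t(a)\|=4$, whereas $\|s(a)\|=2\sqrt3$ by
Kesten's computation \cite{K}.
\end{proof}

\begin{rmks}
(1) By (a), classifying even the gauge-invariant ideals of $C^*(\Lambda_1)$ would
involve classifying the ideals of every separable unital $C^*$-algebra. Changing the
definition of the algebra does not help. By Theorem~\ref{couniversal}, any algebra
generated by an orthogonal $\Lambda_1$-family with nonzero vertex projections has
$C^*(\Lambda_1)$ as a quotient.

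(2) Suppose that $A$ is universal for a set of polynomial relations which include
(1)--(3), and that the vertex projections of $A$ are nonzero. For $\Lambda_2$, the
family $s$ satisfies these relations by Theorem~\ref{couniversal}, and hence so does
the family $t$ in (b). Both have gauge actions, and they cannot both give faithful
representations of $A$. So no such algebra satisfies a gauge-invariant uniqueness
theorem.
\end{rmks}

\end{document}
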